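\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\vecc}{\mathbf{c}}
\newcommand{\vece}{\mathbf{e}}
\newcommand{\vecg}{\mathbf{g}}
\newcommand{\vecp}{\mathbf{p}}
\newcommand{\vect}{\mathbf{t}}
\newcommand{\vecu}{\mathbf{u}}
\newcommand{\vecv}{\mathbf{v}}
\newcommand{\vecw}{\mathbf{w}}

\title{\bf A short proof of Baik's formula for the Christoffel-Darboux kernel
with external source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik showed that the correlation kernel of a random Hermitian matrix with an
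external source of rank $r$ differs from the Christoffel-Darboux kernel of
ordinary orthogonal polynomials by an explicit kernel of rank $r$. We derive
this formula from the Riemann-Hilbert problem defining the kernel by one
application of Cauchy's integral formula. The invertibility of the $r\times r$
matrix in the formula follows from the same computation.
\end{abstract}

\section{Introduction}

The Hermitian matrix model with potential $V$ and external source $A$ is the
probability measure on $n\times n$ Hermitian matrices proportional to
\begin{equation}
  e^{-\Tr(V(M)-AM)}\,dM .
\end{equation}
Its eigenvalues form a determinantal point process \cite{ZJ}. For $A=0$, the
correlation kernel is built from the orthogonal polynomials of the weight
$e^{-V}$. For general $A$, Bleher and Kuijlaars \cite{BK} wrote the kernel in
terms of multiple orthogonal polynomials, and Daems and Kuijlaars \cite{DK04}
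expressed it through the solution of a Riemann-Hilbert problem (RHP). Baik
\cite{Baik} then reduced that expression to ordinary orthogonal polynomials,
and his formula was used in the asymptotic analysis of spiked models
\cite{BW1,BW2}. This note gives a short proof of the formula.

We begin with the setting of \cite{Baik}. Let
\begin{equation}\label{eq:A}
  A=\diag(a_1,\dots,a_r,0,\dots,0),
  \qquad a_1,\dots,a_r \text{ real, distinct and non-zero.}
\end{equation}
The potential $V$ is real, and the weights $e^{-V(x)}$ and $e^{-V(x)+a_jx}$
have finite moments of all orders. Introduce the following row and column
vectors of length $r+2$:
\begin{equation}
  \vecu(z)=(0,\,1,\,e^{a_1z},\,\dots,\,e^{a_rz}),
  \qquad \vece_1=(1,0,\dots,0)^t .
\end{equation}
The RHP asks for an $(r+2)\times(r+2)$ matrix function $\Z$ such that
\begin{itemize}
\item $\Z$ is analytic in $\C\setminus\R$ and extends continuously to $\R$
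from above and from below, with boundary values $\Z_+$ and $\Z_-$;
\item for $x\in\R$,
\begin{equation}\label{eq:jump}
  \Z_+(x)=\Z_-(x)\big(\I+e^{-V(x)}\vece_1\vecu(x)\big);
\end{equation}
\item uniformly as $z\to\infty$,
\begin{equation}\label{eq:asymp}
  \Z(z)=\big(\I+O(z^{-1})\big)\diag(z^n,\,z^{-n+r},\,z^{-1},\dots,z^{-1}).
\end{equation}
\end{itemize}
This problem is uniquely solvable when $V$ is sufficiently regular and grows
sufficiently fast; see \cite{FIK} for $r=0$ and \cite{VAGK} in general. As in
\cite{Baik}, $V$ is taken to be such a potential, so that the kernels below are
defined. The function $\det\Z$ has no jump and tends to $1$, so it is
identically $1$. The Daems-Kuijlaars kernel is
\begin{equation}\label{eq:K}
  \K(x,y)=\frac{e^{-V(x)}}{2\pi i(x-y)}\,
  \vecu(y)\,\Z_+(y)^{-1}\Z_+(x)\,\vece_1 ,
\end{equation}
extended to $x=y$ by continuity. Because $\vecu(z)\vece_1=0$, either $\Z_+$ may
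be replaced by $\Z_-$.

Write $\K_0$ for the kernel \eqref{eq:K} with the same $n$ and $V$, but with
$r=0$. Denote by $\pi_k$ the monic orthogonal polynomials of the weight
$e^{-V}$, and put $\kappa_k^{-2}=\int_\R\pi_k(x)^2e^{-V(x)}dx$. By \cite{FIK},
$\K_0$ is the classical Christoffel-Darboux kernel
\begin{equation}\label{eq:K0}
  \K_0(x,y)=e^{-V(x)}\kappa_{n-1}^2\,
  \frac{\pi_n(x)\pi_{n-1}(y)-\pi_{n-1}(x)\pi_n(y)}{x-y}.
\end{equation}

\medskip

The two kernels are related through the vectors
\begin{equation}
  \vect(z)=\big(\pi_{n-r}(z),\dots,\pi_{n-1}(z)\big)^t,\qquad
  \vecv(z)=\big(e^{a_1z},\dots,e^{a_rz}\big)^t,
\end{equation}
\begin{equation}\label{eq:w}
  \vecw(y)=\vecv(y)-\int_\R\K_0(x,y)\vecv(x)\,dx,
\end{equation}
and the $r\times r$ matrix
\begin{equation}
  \B=\int_\R\vect(x)\vecv(x)^te^{-V(x)}dx .
\end{equation}

\begin{thm}[Baik \cite{Baik}]\label{thm:main}
Under the assumption \eqref{eq:A}, $\det\B\neq0$, and for all $x,y\in\R$,
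\begin{equation}\label{eq:main}
  \big(\K(x,y)-\K_0(x,y)\big)e^{V(x)}=\vecw(y)^t\B^{-1}\vect(x).
\end{equation}
\end{thm}

\medskip

The original proof\footnote{References to \cite{Baik} are to the arXiv version
of September 2008.} divides $\Z$ by the solution of the $2\times2$ RHP, solves
the resulting RHP block by block, and then reduces a determinant of size $r+3$.
Recently Gharakhloo, Kosmakov and Miyahara \cite[Theorem 3.3]{GKM} obtained a
more general formula by linear algebra, using the block triangular form of an
$n\times n$ moment matrix. They define the kernel as a sum of products of
multiple orthogonal polynomials of types I and II, and they assume that the
weights form a perfect system. To reach Theorem~\ref{thm:main} in this way, one
must also know that the weights are perfect and that the sum equals
\eqref{eq:K}. The latter is the main result of \cite{DK04}.

The proof below rests on the reproducing property \eqref{eq:rep} of $\K$. This
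property is known, and the idea of verifying it from the RHP is due to Daems
and Kuijlaars \cite[Theorem 4.3]{DK07}. Delvaux \cite[Section 2.5]{Delvaux}
gave a streamlined version. In those papers it serves to identify \eqref{eq:K}
with a biorthogonal sum or with a Schur complement involving the moment matrix.
Here we skip that identification. We multiply $\Z$ by a vector encoding the
test function, so that \eqref{eq:rep} is a single instance of Cauchy's formula,
and we apply \eqref{eq:rep} directly to $\K-\K_0$. The result is an $r\times r$
linear system, which gives both \eqref{eq:main} and the invertibility of $\B$.
The RHP for $\Z$ is never solved, and the argument needs no multiple orthogonal
polynomials, biorthogonal bases, $n\times n$ moment matrices or determinant
identities.

\section{Proof of Theorem~\ref{thm:main}}

We keep $x$ real and let $y$ range over the closed upper half plane, reading
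$\Z(y)$ as $\Z_+(y)$ when $y$ is real. Formulas \eqref{eq:K}, \eqref{eq:K0} and
\eqref{eq:w} extend to such $y$.

The first column $\vecp=\Z\vece_1$ has no jump and is $O(z^n)$, so it is a
polynomial of degree at most $n$. Since
$\vecu(y)\Z(y)^{-1}\vecp(y)=\vecu(y)\vece_1=0$, we have
\begin{equation}
  \K(x,y)e^{V(x)}
  =\frac1{2\pi i}\,\vecu(y)\Z(y)^{-1}\,\frac{\vecp(x)-\vecp(y)}{x-y}.
\end{equation}
This is a polynomial in $x$ of degree less than $n$, and it is continuous in
$y$. In particular, it suffices to prove \eqref{eq:main} for $\im y>0$, which
we now assume.

Take a polynomial $q$ of degree less than $n-r$ (with $q=0$ if $r=n$) and
constants $\xi_1,\dots,\xi_r$. Put
\begin{equation}\label{eq:g}
  \vecg(z)=\big(0,\,q(z),\,\xi_1,\dots,\xi_r\big)^t,\qquad
  f(z)=\vecu(z)\vecg(z)=q(z)+\sum_{j=1}^r\xi_je^{a_jz}.
\end{equation}
The vector $\F=\Z\vecg$ is $O(z^{-1})$ by \eqref{eq:asymp}, and
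$\F_+-\F_-=\vecp fe^{-V}$ by \eqref{eq:jump}. Cauchy's formula, applied to
$\F(z)/(z-y)=O(z^{-2})$ in the two half planes, gives
\begin{equation}
  \Z(y)\vecg(y)=\frac1{2\pi i}\int_\R\frac{\vecp(x)f(x)e^{-V(x)}}{x-y}\,dx .
\end{equation}
Multiplying on the left by $\vecu(y)\Z(y)^{-1}$, we obtain
\begin{equation}\label{eq:rep}
  f(y)=\int_\R\K(x,y)f(x)\,dx .
\end{equation}
All of this also holds for $r=0$. Thus $\K_0$ reproduces, in the same sense,
every polynomial of degree less than $n$.

Now $\big(\K(x,y)-\K_0(x,y)\big)e^{V(x)}$ is a polynomial in $x$ of degree less
than $n$. It is orthogonal to $\pi_0,\dots,\pi_{n-r-1}$ with respect to
$e^{-V}$, because both kernels reproduce these polynomials. It is therefore a
combination of $\pi_{n-r},\dots,\pi_{n-1}$:
\begin{equation}\label{eq:c}
  \big(\K(x,y)-\K_0(x,y)\big)e^{V(x)}=\vecc(y)^t\vect(x)
\end{equation}
for some $\vecc(y)\in\C^r$. Multiply \eqref{eq:c} by $\vecv(x)^te^{-V(x)}$ and
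integrate in $x$. By \eqref{eq:rep}, $\K$ reproduces the entries of $\vecv$, so
\eqref{eq:w} yields
\begin{equation}\label{eq:system}
  \vecw(y)^t=\vecc(y)^t\B .
\end{equation}

Suppose that $\B\xi=0$ with $\xi\in\C^r$. By \eqref{eq:system},
$\vecw(y)^t\xi=0$ throughout the upper half plane. By \eqref{eq:w} and
\eqref{eq:K0}, this says that $\sum_j\xi_je^{a_jy}$ is a polynomial in $y$ of
degree less than $n$. Differentiating $n$ times gives
$\sum_j\xi_ja_j^ne^{a_jy}=0$, and so $\xi=0$, since the $a_j$ are distinct and
non-zero. Hence $\B$ is invertible, $\vecc(y)^t=\vecw(y)^t\B^{-1}$, and
\eqref{eq:c} becomes \eqref{eq:main}. \qed

\bigskip

We close with two remarks, neither of which is needed above.

\medskip
\noindent{\it Repeated eigenvalues.}
The same proof covers this case, with no limit to take (compare
\cite[Theorem 3.3]{GKM}). Suppose the distinct non-zero eigenvalues
$a_1,\dots,a_m$ have multiplicities $r_1,\dots,r_m$ with sum $r$. The RHP then
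has size $m+2$, with $\vecu(z)=(0,1,e^{a_1z},\dots,e^{a_mz})$ and with
$z^{-r_1},\dots,z^{-r_m}$ as the last diagonal entries in \eqref{eq:asymp}. Let
$\vecv$ list the $r$ functions $z^ke^{a_jz}$, $0\le k<r_j$, and in \eqref{eq:g}
let $\xi_j$ be a polynomial of degree less than $r_j$. Then $\Z\vecg$ is still
$O(z^{-1})$, and no non-trivial combination of the entries of $\vecv$ is a
polynomial. So $\B$ is invertible and \eqref{eq:main} holds.

\medskip
\noindent{\it Invertibility without the RHP.}
Like \cite{Baik}, we deduced $\det\B\ne0$ from the existence of $\Z$, which the
statement of the theorem presupposes. The classical zero count for Chebyshev
systems gives it independently. As $\B$ is real, it is enough to consider
$\B\xi=0$ with $\xi\in\R^r$. Choose a real $q$ in \eqref{eq:g} so that $f$ is
orthogonal to $\pi_0,\dots,\pi_{n-r-1}$. Since $\B\xi=0$, $f$ is also
orthogonal to $\pi_{n-r},\dots,\pi_{n-1}$. Then $f$ has at least $n$ real
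zeros, for otherwise it would not be orthogonal to $\prod_k(x-x_k)$, where the
$x_k$ are its sign changes. By Rolle's theorem,
$f^{(n-r)}(x)=\sum_j\xi_ja_j^{n-r}e^{a_jx}$ has at least $r$ real zeros. But a
non-trivial real combination of $r$ distinct exponentials has at most $r-1$
real zeros (divide by one exponential, differentiate, and use induction).
Hence $\xi=0$.

\end{document}
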